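# Linear-time point location and the exponential free path law in quasiperiodic environments of high symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact algorithm that finds the tile containing a given point in a quasiperiodic lattice built by the generalized dual method from $N$ star vectors. It has no adjustable parameters and uses $O(N)$ time and memory at any distance from the origin. This time is optimal. The local algorithm of Mendoza Sosa and Kraemer builds of the order of $N^2$ tiles and has a measured time close to $N^{2.8}$. Each further tile along a trajectory costs $O(\log N)$ amortized time. We then prove two laws that their simulations suggested for the Lorentz gas with $N$-fold symmetry in the Boltzmann–Grad limit. For every $N$, the fraction of free flights longer than $\xi$ has exact order $\xi^{-2}$. As the rank $r$ grows, this fraction nevertheless converges uniformly to $e^{-\xi}$, with error at most $r^{-1+o(1)}$.

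## 1. Introduction

Quasicrystals are ordered without being periodic, which allows rotational symmetries that no crystal can have [1]. Models of any symmetry $N$ can be built with the generalized dual method (GDM) [2–4], and their vertices have closed expressions [5]. The number of their phason modes grows with the rank $r=\phi(N)$, where $\phi$ is Euler's function. High ranks are therefore of particular interest, but they are also where periodic approximants become impractical.

To follow a particle without approximants, one must find the tiles around an arbitrary point. Mendoza Sosa and Kraemer [6] did this in a time independent of the distance to the origin. They estimate one integer per star vector, allow it a margin $\beta$, build $(1+2\beta)^2N(N-1)/2$ tiles, and discard the disconnected ones with repeated Voronoi tessellations. They measured a time close to $N^{2.8}$ and a memory close to $N^{1.6}$, and conjectured that $\beta\le1$ suffices. Their implementation is still the one used in recent work on high symmetries [7].

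Their main application was the Lorentz gas in the Boltzmann–Grad limit, studied earlier for quasicrystals in [8]. Marklof and Strömbergsson [9] proved that the limiting free path distribution exists. The simulations in [6] suggest that it has the same power-law tail as in a periodic gas, and yet becomes exponential as $r\to\infty$. Further numerical signs of Poisson-like behavior appear in [7].

To our knowledge, neither law has been proved for general $N$. The closest result on tails concerns the gaps between directions seen from a vertex. Hammarhjelm, Strömbergsson and Yu [10] found their asymptotics for quasicrystals over real quadratic fields, which have rank 4. Poisson limits are known for random lattices of high dimension [11], and for lattices over number fields whose module rank is large enough [12]. A planar $N$-fold quasicrystal has module rank two, so those results do not apply.

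In this paper we first express point location as a convex minimization and solve it in optimal time (Sections 2–4, Theorem 1). We then prove the power-law tail for every symmetry (Theorem 2) and the exponential limit for high ranks (Theorem 3). All results are analytical.

## 2. Analytical expression for the tiles

Let $e_1,\dots,e_N$ be nonzero star vectors that span the plane. Let $S$ be the $2\times N$ matrix with these columns, and put $M=SS^T$. The grid consists of the lines
$$x\cdot e_i=n+\alpha_i,\qquad n\in\mathbb Z,$$
with offsets $\alpha_i\in(0,1)$. As in [6], we assume that the grid is *regular*, meaning that no three lines meet at a point.

The *label* of $x$ is the vector $m\in\mathbb Z^N$ with $m_i=\lfloor x\cdot e_i-\alpha_i\rfloor$. The GDM sends the open cell with label $m$ to the vertex $Sm$. It sends a crossing of the families $j,k$ with label $m$ to the tile
$$Sm-[0,1]\,e_j-[0,1]\,e_k. \tag{1}$$
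These parallelograms tile the plane edge to edge [2, 4].

We use the convex form of the classical duality between line arrangements and parallelogram tilings (see [13]). Define
$$\psi(s)=\int_0^s\lfloor t\rfloor\,dt,\qquad \Phi(x)=\sum_{i=1}^N\psi(x\cdot e_i-\alpha_i).$$
The function $\psi$ is convex. Its subdifferential is $\{\lfloor s\rfloor\}$ at non-integers and $[s-1,s]$ at integers. Hence
$$\partial\Phi(x)=\sum_i\partial\psi(x\cdot e_i-\alpha_i)\,e_i$$
is a vertex when $x$ lies in a cell, an edge when $x$ lies on one line, and the tile (1) when $x$ is a crossing. For any point $P$,
$$P\in\partial\Phi(x)\iff x\text{ minimizes }\Phi_P(x):=\Phi(x)-P\cdot x. \tag{2}$$
A minimizer exists because $\Phi$ grows quadratically.

## 3. The tile around an arbitrary point

### 3.1. Candidate lines

Let $x$ minimize $\Phi_P$. Since $\partial\psi(s)\subset[s-1,s]$, equation (2) gives
$$P=S\left(S^Tx-\alpha-\tfrac12\mathbf 1+\tau\right),\qquad |\tau_i|\le\tfrac12,$$
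where $\mathbf 1=(1,\dots,1)$. Put
$$x_0=M^{-1}\left(P+S(\alpha+\tfrac12\mathbf 1)\right),\qquad v=x-x_0.$$
Then $Mv=-S\tau$, so $|S^Tv|^2=-S^Tv\cdot\tau\le|S^Tv|\sqrt N/2$. Every minimizer therefore lies in the ellipse
$$\mathcal E=\{x_0+v:\ v\cdot Mv\le N/4\}.$$
On $\mathcal E$, the Cauchy–Schwarz inequality gives
$$|e_i\cdot(x-x_0)|\le h_i:=\tfrac12\sqrt{N\,e_i\cdot M^{-1}e_i}. \tag{3}$$
So a line of family $i$ can meet $\mathcal E$ only if its integer lies between
$$p_i=\lceil x_0\cdot e_i-\alpha_i-h_i\rceil\quad\text{and}\quad q_i=\lfloor x_0\cdot e_i-\alpha_i+h_i\rfloor.$$
We have $\sum_i e_i\cdot M^{-1}e_i=\operatorname{tr}(M^{-1}M)=2$, so $\sum_i h_i^2=N/2$. Whatever the star, the number of candidate lines is at most
$$\sum_i(2h_i+1)\le(1+\sqrt2)N. \tag{4}$$

### 3.2. Reduction to a sum of absolute values

For $p-1<s<q+1$,
$$\psi(s)=\text{const}+\tfrac12(p+q-1)s+\tfrac12\sum_{n=p}^q|s-n|.$$
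Put $\ell=\frac12\sum_i(p_i+q_i-1)e_i-P$ and $\ell_0=1+\frac12\sqrt{N\,\ell\cdot M^{-1}\ell}$. Then $\ell\cdot(x-x_0)+\ell_0\ge1$ on $\mathcal E$. Consequently
$$\Psi(x)=|\ell\cdot(x-x_0)+\ell_0|+\frac12\sum_{i=1}^N\sum_{n=p_i}^{q_i}|x\cdot e_i-\alpha_i-n| \tag{5}$$
differs from $\Phi_P$ by a constant on a neighborhood of $\mathcal E$.

The two functions have the same minimizers. A minimizer $x$ of $\Phi_P$ is a local minimizer of the convex function $\Psi$, and hence a global one. Suppose that $\Psi$ also had a minimizer outside $\mathcal E$. The segment joining it to $x$ would consist of minimizers of $\Psi$. Its points just outside $\mathcal E$ would then minimize $\Phi_P$, contradicting Section 3.1.

The algorithm is as follows.

1. Compute $x_0$ and the integers $p_i,q_i$.
2. Find a minimizer $x$ of (5).
3. If $x$ is not a crossing, move it to a corner of its cell or an end of its grid edge. This happens only when $P$ lies on the boundary of a tile.
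4. Return the tile (1) of this crossing, which contains $P$ by (2).

### 3.3. Choice of parameters

The algorithm needs no parameters, but (3) also justifies the margin used in [6]. The *symmetric star* consists of the $N$-th roots of unity, with $N\ge3$. For this star $M=(N/2)I$ and $h_i=1/\sqrt2$.

If all offsets equal $\alpha$, then $x_0=2P/N$. The integers of a tile containing $P$ thus satisfy
$$|2P\cdot e_j/N-m_j|\le\alpha+1/\sqrt2,$$
and likewise for $k$. The estimate in [6] is the integer nearest to $2P\cdot e_j/N$. Hence $\beta=1$ suffices for all $N$ and $P$ whenever $\alpha<3/2-1/\sqrt2\approx0.79$, which includes the value $0.2$ used there. For arbitrary offsets, $\beta=1$ suffices if one rounds $x_0\cdot e_j-\alpha_j$ instead.

## 4. Computational complexity

We count arithmetic operations, comparisons, square roots and integer parts at unit cost. Independence of the distance to the origin has this same meaning in [6]. We use two known algorithms.

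- A sum of $n$ absolute values of affine functions of a fixed number of variables can be minimized in $O(n)$ time [14]. In two variables this is weighted $L^1$ line fitting.
- A set of $n$ points in the plane can be maintained in $O(n)$ space, with insertions and deletions in $O(\log n)$ amortized time. The tangents from a query point to its convex hull are found in $O(\log n)$ time [15].

**Location.** By (4), step 2 takes $O(N)$ time. Steps 1 and 4 are sums over the star. Step 3 requires at most two searches for the first grid line on a ray, each costing $O(N)$.

**Motion.** A dynamic convex hull allows one to walk through an arrangement of lines [16]. Here it suffices to store the $N$ strips $m_i\le x\cdot e_i-\alpha_i\le m_i+1$ of the current label.

Suppose that the particle leaves the tile (1) through an edge parallel to $e_j$. This edge is dual to a segment of the line $x\cdot e_j=m_j+\alpha_j$. The segment is cut out by the strips with $i\ne j$, where $m_k$ is lowered by one for one of the two such edges. One end of the segment is the current crossing, and the other end gives the next tile.

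Choose axes so that no grid line is vertical, and represent the line $x_2=ax_1+b$ by the point $(a,b)$. Keep the lower and the upper sides of the strips in two hulls, and remove strip $j$ temporarily. The interval on which a line satisfies all lower constraints is given by the tangents from its point to the first hull. The upper constraints are treated in the same way. The new label differs from the old one in at most two entries, so each step needs a bounded number of updates and queries.

**Optimality.** Take the symmetric star with generic offsets. Let $P$ be interior to the tile $T$ of a crossing $x$ of the families $j,k$. Suppose that an algorithm returns $T$ without reading $\alpha_i$, where $e_i$ is parallel to neither $e_j$ nor $e_k$. Change $\alpha_i$ until a line of family $i$ has just passed through $x$, stopping at a regular grid. The three tiles of the small triangle near $x$ undergo a phason flip, and $T$ ceases to be a tile. The algorithm still returns $T$, so it is incorrect.

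We have proved the following.

**Theorem 1.** *For every star and every regular grid, a tile containing any given point can be found in $O(N)$ time and memory. A walk through $n$ successive adjacent tiles takes $O((N+n)\log N)$ time and $O(N)$ memory. For the symmetric star, every correct deterministic location algorithm must read at least $N-4$ offsets in the worst case.*

## 5. Quasiperiodic Lorentz gas

From now on $e_i=\zeta^i$, where $\zeta=e^{2\pi\mathrm i/N}$, $i\in\mathbb Z/N$ and $N\ge3$. The grid is any regular one. We put a disk of radius $\varepsilon$ at each vertex and write $\rho$ for the density of vertices. Flights are measured in units of $1/(2\varepsilon\rho)$, which is asymptotically the mean free path.

There are two natural distributions.

- $F_\varepsilon(\xi)$ is the probability that a particle with uniform position and direction starts outside the disks and flies farther than $\xi$. A uniform position means an average over a region whose size tends to infinity.
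- $G_\varepsilon(\xi)$ is the fraction of flights between consecutive collisions that are longer than $\xi$, under the invariant collision measure. Up to the unit of length, this is the function $1-\mathrm{CDF}$ of [6].

By [9, Theorem 1.1], the first probability converges as $\varepsilon\to0$, uniformly in the size of the averaging region, to a continuous function $F$. That theorem holds for any cut-and-project set whose window has a boundary of measure zero, and our window is described below.

Parametrizing phase space by the last collision and the elapsed time gives the standard identity $F_\varepsilon(\xi)=\int_\xi^\infty G_\varepsilon$. Thus $F$ is convex. Let $G=-F'$, using the right derivative. Then $0\le G\le1$, and $G_\varepsilon\to G$ at every continuity point of $G$.

### 5.1. Averages over the lattice

Let $z^*$ be the orthogonal projection of $z\in\mathbb R^N$ onto $\ker S$. We use $(Sz,z^*)$ as the physical and internal coordinates of $z$. Put
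$$\Lambda=\mathbb Z^N\cap\ker S,\qquad V=\Lambda^\perp.$$
The space $V$ has dimension $r$. By Kronecker's theorem, $V+\mathbb Z^N$ is the closure of $S^T\mathbb R^2+\mathbb Z^N$. In our coordinates, $\alpha+V+\mathbb Z^N=\mathbb R^2\times\mathcal A$, where $\mathcal A$ is a locally finite union of translates of $V^*$.

Let $u$ be uniform on the torus $(\alpha+V+\mathbb Z^N)/\mathbb Z^N$, and set
$$L=u+\mathbb Z^N,\qquad W=\mathcal A\cap\{c^*:\ c\in(-1,0)^N\}.$$
A vector $m$ labels a cell of the grid with offsets $u$ exactly when $(m+u)^*\in W$. Adding $S^Tx$ to $u$ translates the set
$$\{Sz:\ z\in L,\ z^*\in W\}$$
by $Mx$. By Weyl equidistribution, this stationary random set is the vertex set seen from a uniform position.

Unfolding the torus gives a measure $\mu$ on $\mathcal A$, invariant under $V^*+(\mathbb Z^N)^*$, such that
$$\mathbb E\sum_{z\in L}U(Sz,z^*)=\int_{\mathbb R^2}\int_{\mathcal A}U(y,w)\,d\mu(w)\,dy \tag{6}$$
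for every integrable $U$. Since $L=z+\mathbb Z^N$ for each $z\in L$, the summand may depend on the whole configuration.

Call $f:\mathcal A\to\mathbb R$ *admissible* if it is bounded, compactly supported and continuous almost everywhere. For such $f$ and every $w\in\mathcal A$, the density formula for cut-and-project sets [17; 9, Proposition 3.2] gives
$$\sum_{m\in\mathbb Z^N,\ |Sm|\le s}f(w+m^*)=\pi s^2\int f\,d\mu+o(s^2)\qquad(s\to\infty). \tag{7}$$

We also need the following fact:
$$\kappa\in\Lambda\ \text{ and }\ w,\,w+\kappa\in W+V^*\quad\Longrightarrow\quad\kappa=0. \tag{8}$$
Indeed, $\kappa^*=\kappa$ and $\kappa\perp V$, so $|\kappa|^2=\kappa\cdot(c-c')$ for some $c,c'\in(-1,0)^N$. For $\kappa\ne0$, the right side is less than $\sum|\kappa_i|\le|\kappa|^2$. In particular, different cells give different vertices, and $\mu(W)=\rho$.

Choose a uniform direction, independent of $u$. Let $R$ be the rectangle of width $2\varepsilon$ whose axis starts at the origin, points in this direction and has length $\xi/(2\varepsilon\rho)$. Its area is $|R|=\xi/\rho$. For $0<a\le\xi$, let $R'$ be the final portion of $R$ with area $a/\rho$. Write $X$ and $X'$ for the numbers of vertices in $R$ and $R'$.

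The $\varepsilon$-neighborhood of the axis differs from $R$ by an area $\pi\varepsilon^2$. Therefore
$$F(\xi)=\lim_{\varepsilon\to0}\mathbb P(X=0).$$

**Lemma 1.** *Let $y$ be uniform in $R'$, let $Q$ be $R$ or $R'$, and let $f$ be admissible. For each $w\in\mathcal A$,*
$$\lim_{\varepsilon\to0}\ \mathbb E\sum_{m:\,Sm\ne0}1_Q(y+Sm)\,f(w+m^*)=|Q|\int f\,d\mu.$$
*The expectation is bounded uniformly in $\varepsilon$ and $w$.*

*Proof.* The probability $\mathbb P(y+v\in Q)$ is continuous in $v$, depends only on $|v|$, and equals 1 at $v=0$. It is nonincreasing in $|v|$ because $Q$ is convex and contains $y$. Write it as $\nu_\varepsilon([|v|,\infty))$, where $\nu_\varepsilon$ is a probability measure.

Integration over $v$ gives $\int\pi s^2\,d\nu_\varepsilon=|Q|$. For fixed $s>0$, we have $\nu_\varepsilon([s,\infty))\to0$, since $v$ must make an angle $O(\varepsilon/s)$ with the axis.

The expectation in the lemma equals $\int Z(s)\,d\nu_\varepsilon$, where $Z(s)=\sum_{0<|Sm|\le s}f(w+m^*)$. Counting lattice points gives $Z(s)=O(1+s^2)$ uniformly in $w$, which proves boundedness. The difference $Z(s)-\pi s^2\int f\,d\mu$ is locally bounded, tends to 0 as $s\to0$, and is $o(s^2)$ at infinity by (7). Its integral against $\nu_\varepsilon$ therefore tends to 0. ∎

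Now let $f$ be admissible and vanish almost everywhere outside $W+V^*$. Put $Y=\sum_{z\in L}1_{R'}(Sz)f(z^*)$, and apply (6) to the pairs $z,z+m$ in $Y^2$. By (8), the pairs with $Sm=0$ contribute $|R'|\int f^2d\mu$. By Lemma 1, the contribution of the others tends to $(|R'|\int f\,d\mu)^2$. Thus
$$\mathbb EY=\frac a\rho\int f\,d\mu,\qquad \lim_{\varepsilon\to0}\operatorname{Var}Y=\frac a\rho\int f^2\,d\mu. \tag{9}$$
Related second moment bounds for random cut-and-project sets are proved in [18].

### 5.2. Corridors and the power-law tail

Cut-and-project sets contain empty strips [19]. We count these corridors, following the idea used for periodic gases in [20].

**Theorem 2.** *For every $N\ge3$ there is $c_N>0$ such that, for all $\xi\ge1$,*
$$\frac{c_N}{\xi}\le F(\xi)\le\frac1{1+\xi},\qquad \frac{c_N^2}{4\xi^2}\le G(\xi)\le\frac4{\xi^2}.$$

*Proof.* By (9) with $f=1_W$ and $a=\xi$, we have $\mathbb EX=\xi$ and $\mathbb EX^2\to\xi+\xi^2$. The inequality $\mathbb P(X>0)\ge(\mathbb EX)^2/\mathbb EX^2$ gives the upper bound on $F$.

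Put $n=r/2$. Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_n$ be the embeddings of $\mathbb Q(\zeta)$ up to complex conjugation, and set $H(v)=\prod_l|\sigma_lv|$. If $v,d\in\mathbb Z[\zeta]$ are not parallel, then $\bar vd-v\bar d$ is a nonzero algebraic integer, so $H(\bar vd-v\bar d)\ge1$. Hence
$$|\sin\angle(v,d)|\ge\frac{1}{2^nH(v)H(d)}. \tag{10}$$

Let $d$ be a difference of two vertices. Then $d=Sm$, where $m=S^Tx+c-c'\in\mathbb Z^N$ and $c,c'\in(-1,0)^N$. For $k\not\equiv\pm1\pmod N$ we have $\sum_i(x\cdot e_i)\zeta^{ki}=0$. Thus $|\sigma_ld|\le N$ for $l\ge2$, and $H(d)\le N^{n-1}|d|$. By (10), the vertices lie on lines parallel to $v$ that are at least $c_0/H(v)$ apart, where $c_0=2^{-n}N^{1-n}$.

Suppose that $H(v)\le H_0:=c_0/(8\varepsilon)$. The lines are then at least $8\varepsilon$ apart. By stationarity, the origin is farther than $2\varepsilon$ from all of them with probability at least $1/2$. In that case $X=0$ for every direction within an angle $2\rho\varepsilon^2/\xi$ of $v$. By (10), nonparallel vectors of this kind make an angle of at least $2^{-n}H_0^{-2}$. Their arcs of directions are therefore disjoint once $\xi$ exceeds a constant $\xi_N$ that is independent of $\varepsilon$.

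To count these vectors, let $K=\mathbb Q(\zeta+\zeta^{-1})$. Schanuel's theorem [21] states that the number of points of $\mathbb P^1(K)$ with relative height at most $t$ is asymptotic to a positive multiple of $t^2$. The class group is finite, so each point has integral coordinates $(v_1:v_2)$ for which $\prod_l\max(|\sigma_lv_1|,|\sigma_lv_2|)$ is at most a fixed multiple of its height. Distinct points give nonparallel vectors $v=v_1+v_2\zeta$.

For small $\varepsilon$ there are thus at least $c_1H_0^2$ disjoint arcs, with $c_1=c_1(N)>0$. For $\xi\ge\xi_N$ this gives
$$\mathbb P(X=0)\ge\frac12\,c_1H_0^2\,\frac{2\rho\varepsilon^2}{\pi\xi}=\frac{c_1c_0^2\rho}{64\pi\xi}.$$
Since $F$ is nonincreasing, a smaller constant $c_N\le1$ works for all $\xi\ge1$.

Finally, convexity gives $G(\xi)\le2F(\xi/2)/\xi\le4/\xi^2$. With $\lambda=2/c_N$, it also gives
$$G(\xi)\ge\frac{F(\xi)-F(\lambda\xi)}{\lambda\xi}\ge\frac{c_N^2}{4\xi^2}.\qquad∎$$

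### 5.3. Boltzmann–Grad limit for high ranks

Let $\omega$ be the number of distinct prime factors of $N$, and put
$$\eta=\frac{4^{\omega}(\ln N)^2}{r}.$$
Since $4^\omega=N^{o(1)}$ and $r=N^{1-o(1)}$, we have $\eta\ln N=r^{-1+o(1)}$. Note also that $\eta\ge1/N$.

**Theorem 3.** *There is an absolute constant $C$ such that, for every $N\ge3$ and every regular grid,*
$$\sup_{\xi\ge0}\left(|F(\xi)-e^{-\xi}|+|G(\xi)-e^{-\xi}|\right)\le C\,\frac{4^\omega(\ln N)^3}{r}.$$
*Moreover, let $\mathrm{Po}_\xi$ be the Poisson law of mean $\xi$. For every set $D$ of nonnegative integers,*
$$\limsup_{\varepsilon\to0}|\mathbb P(X\in D)-\mathrm{Po}_\xi(D)|\le C(1+\xi)\eta.$$

We show that knowing the position of one vertex has little effect on the number of other vertices in $R$. To do so, we apply a random phason shift that flips very few vertices but spreads the window over a very large volume. Formula (9) then shows that conditioning on a point of this large set has almost no effect.

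**Step 1: phason shifts with small support.** For each prime power $q=p^e$ exactly dividing $N$, split $\mathbb Z/q$ into the cosets of its subgroup of order $p$. In each coset choose $\lfloor p/2\rfloor$ disjoint ordered pairs. For each selection of one pair $(i_q,i_q')$ for every $q$, define $t\in\mathbb R^N$ by
$$t_i=\prod_q\left(1[i\equiv i_q \bmod q]-1[i\equiv i'_q\bmod q]\right).$$
We call these vectors *blocks*. By the Chinese remainder theorem, they have disjoint supports of size $b=2^\omega$, on which their entries are $\pm1$. Their number is
$$B=\prod_q\frac qp\left\lfloor\frac p2\right\rfloor\ge\frac r{2^\omega}.$$
In each block we fix an index with $t_i=1$ and call it the *pivot*.

Every block lies in $V$. Indeed, for each prime $p\mid N$, it sums to zero on each coset of the subgroup of order $p$ in $\mathbb Z/N$. It is therefore orthogonal to the characters $i\mapsto\zeta^{ki}$ with $\gcd(k,N)>1$, and is a combination of the remaining characters. These are orthogonal to $\Lambda$, by Galois conjugation of $\sum\kappa_i\zeta^i=0$.

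If $B-2<12\ln N$, then $\eta\ge2^\omega(\ln N)^2/B\ge1/7$, and the theorem is trivial. We may thus assume that
$$0<\delta:=\frac{12\ln N}{B-2}\le1.$$

**Step 2: decomposition of the window.** The grid with offsets $u$ is almost surely regular. A concurrence of three lines is an equation $\lambda\cdot(u+m)=0$, where $m\in\mathbb Z^N$ and $\lambda$ is the linear relation among their star vectors. If $\lambda\not\perp V$, this equation has probability zero. If $\lambda\perp V$, it never holds, because the grid with offsets $\alpha$ is regular.

Fix a generic vertical direction. Each cell has one lowest corner, and each crossing is the lowest corner of exactly one of its four cells. Which of the four it is depends only on the two families $j,k$.

Consider the cell with label $m$ and lowest corner $x$, and put $c=m+u-S^Tx$. The coordinates $c_j,c_k$ take values in $\{-1,0\}$ that depend only on $j,k$. All other coordinates lie in $(-1,0)$.

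For any $w\in\mathcal A$, let $c(w)$ be the unique vector with $c(w)^*=w$ and with these two prescribed coordinates. Define
$$W_{jk}=\{w\in\mathcal A:\ c_i(w)\in(-1,0]\text{ for all }i\ne j,k\}.$$
By regularity and (6), the sets $W_{jk}$, over unordered nonparallel pairs, partition $W$ up to null sets.

The crossings of the families $j,k$ have density $|\det(e_j,e_k)|$, and the vertex associated with $x$ is within a bounded distance of $Mx$. Hence $\mu(W_{jk})=|\det(e_j,e_k)|/\det M$. By symmetry, the pairs containing a given index have total measure $2\rho/N$.

Let $t$ be a block whose support avoids $j$ and $k$. There are at least $B-2$ such blocks. For real $s$, add $st$ to $c(w)$ and reduce the coordinates $i\ne j,k$ modulo 1 into $(-1,0]$. This map is a bijection of $W_{jk}$. It is piecewise a translation by elements of $V^*+(\mathbb Z^N)^*$, so it preserves $\mu$. When $w$ is uniform in $W_{jk}$, it follows that:

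- each coordinate $c_i(w)$ in the support of such a block is uniform in $(-1,0]$;
- the pivot coordinates of these blocks are independent, since the supports are disjoint.

Now take any block $t$. Translation by $\delta t^*$ moves at most a fraction $b\delta$ of $W_{jk}$ out of $W_{jk}$, provided $t$ avoids $j,k$. The pairs that $t$ does not avoid have total measure at most $2b\rho/N$. Therefore
$$\mu\big(W\,\triangle\,(W-\delta t^*)\big)\le2\rho b\,(\delta+2/N). \tag{11}$$

**Step 3: spreading the window.** Draw $w$ from $W$ with law $\mu/\rho$, and let $W_{jk}$ be the piece containing it. Call a block *eligible* if it avoids $j,k$ and its pivot coordinate in $c(w)$ lies in $(-\delta,0]$. Let $J$ be a uniformly random subset of the eligible blocks, and put
$$w'=w+\delta\sum_{t\in J}t^*.$$
We have $\mathbb E|J|\le B\delta/2\le12\ln N$ and $\delta+2/N\le26\ln N/B$. Since $b/B\le4^\omega/r$, equation (11) and the triangle inequality give
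$$\mathbb E\,\mu\big(W\,\triangle\,(W+w-w')\big)\le624\,\rho\,\eta. \tag{12}$$

For fixed $j,k$, the map $(w,J)\mapsto w'$ is injective. Indeed, among the blocks avoiding $j,k$, those in $J$ are exactly the ones whose pivot coordinate in $c(w')$ is positive.

The law of $w'$ is therefore $f\,d\mu/\rho$, with $f=\sum f_{jk}$ defined as follows. If $w\in W_{jk}$ has $n(w)$ eligible blocks, then $f_{jk}=2^{-n(w)}$ at each of its $2^{n(w)}$ images. Elsewhere $f_{jk}=0$. The function $f$ is a finite combination of indicators of polytopes, so it is admissible. It vanishes almost everywhere outside $W+V^*$.

By Step 2, $n(w)$ is binomial, with at least $B-2$ trials and success probability $\delta$. Thus
$$\int f_{jk}^2\,d\mu=\int_{W_{jk}}2^{-n(w)}\,d\mu\le\mu(W_{jk})\,(1-\delta/2)^{B-2}\le\mu(W_{jk})\,N^{-6}.$$
There are fewer than $N^2$ pairs $j,k$. Two applications of the Cauchy–Schwarz inequality give
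$$\int f^2\,d\mu\le\rho N^{-4},\qquad \mathbb P(w'\in W)=\frac1\rho\int_Wf\,d\mu\le N^{-2}. \tag{13}$$

**Step 4: the count seen from a vertex.** Let $g$ be a bounded function on the integers. Write $\|g\|=\sup|g|$ and $\|\Delta g\|=\sup_n|g(n+1)-g(n)|$. Choose the direction and a uniform point $y\in R'$ independently of $(w,w')$, and define
$$X_w=\#\{m:\ Sm\ne0,\ y+Sm\in R,\ w+m^*\in W\}.$$
Define $X_{w'}$ in the same way. Let $Y$ be the sum in (9), with the function $f$ of Step 3. By (6) and (8),
$$\frac1a\,\mathbb E[X'g(X-1)]=\mathbb E\,g(X_w),\qquad \frac1a\,\mathbb E[Yg(X)]=\mathbb E\,g\big(X_{w'}+1_W(w')\big).$$

We connect these quantities with three estimates.

First, a vector $m$ counted in only one of $X_w$ and $X_{w'}$ satisfies $w+m^*\in W\triangle(W+w-w')$. The shift $w-w'$ takes finitely many values. Lemma 1, bounded convergence and (12) give
$$\limsup_{\varepsilon\to0}\mathbb E|X_w-X_{w'}|\le624\,\xi\eta.$$

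Second, by (13), omitting $1_W(w')$ changes the expectation by at most $\|\Delta g\|N^{-2}$.

Third, (9) and (13) give $\mathbb EY=a$ and $\lim\operatorname{Var}Y\le aN^{-4}$. Hence
$$\limsup_{\varepsilon\to0}\left|\frac1a\mathbb E[Yg(X)]-\mathbb Eg(X)\right|\le\frac{\|g\|}{N^2\sqrt a}.$$

Together, these estimates yield
$$\limsup_{\varepsilon\to0}\left|\frac1a\mathbb E[X'g(X-1)]-\mathbb Eg(X)\right|\le\|\Delta g\|\left(624\,\xi\eta+\frac1{N^2}\right)+\frac{\|g\|}{N^2\sqrt a}. \tag{14}$$

**Step 5: the exponential law.** We use the Stein–Chen method [22, Lemma 1.1.1]. For every set $D$ of nonnegative integers there is a function $\gamma$ such that
$$\xi\gamma(n+1)-n\gamma(n)=1_D(n)-\mathrm{Po}_\xi(D)\qquad(n\ge0),$$
with $\|\gamma\|\le\xi^{-1/2}$ and $\|\Delta\gamma\|\le\xi^{-1}$. In (14) take $a=\xi$, so that $X'=X$, and $g(n)=\gamma(n+1)$. Multiplying by $\xi$ gives
$$\limsup_{\varepsilon\to0}|\mathbb P(X\in D)-\mathrm{Po}_\xi(D)|\le624\,\xi\eta+2N^{-2}.$$
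This proves the second assertion of the theorem. With $D=\{0\}$, it gives
$$F(\xi)=e^{-\xi}+O\big((1+\xi)\eta\big). \tag{15}$$

For $G$, apply (14) with $a=1/N$, with $\xi+a$ in place of $\xi$, and with $g=1_{\{0\}}$. Then $\mathbb Eg(X)\to F(\xi+a)$ and $\mathbb E[X'g(X-1)]=\mathbb P(X=X'=1)$. We also have
$$\mathbb P(X=X'\ge1)\to F(\xi)-F(\xi+a),\qquad \mathbb P(X'\ge2)\le\tfrac12\mathbb E[X'(X'-1)]\to\tfrac12a^2,$$
where the last limit follows from (9). Using (15) and $a\le\eta$, we obtain
$$\Theta(\xi):=\frac{F(\xi)-F(\xi+a)}a=e^{-\xi}+O\big((1+\xi)\eta\big).$$
Convexity gives $\Theta(\xi)\le G(\xi)\le\Theta(\xi-a)$ for $\xi\ge a$, and $\Theta(\xi)\le G(\xi)\le1$ for $\xi<a$. So (15) also holds for $G$.

For $\xi\le\ln N$, both errors are $O(\eta\ln N)$. For $\xi>\ln N$, monotonicity shows that $F$, $G$ and $e^{-\xi}$ all lie between 0 and $1/N+O(\eta\ln N)$. All implied constants are absolute, and Theorem 3 follows. ∎

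## 6. Conclusions

Point location in a GDM lattice reduces to minimizing a sum of $O(N)$ absolute values. This gives an exact algorithm with optimal linear time, and a trajectory can then be followed at logarithmic amortized cost per tile. These bounds count operations; we have not timed an implementation.

The location algorithm also covers two extensions raised in [6]. In any fixed dimension $d$, the trace used in (4) equals $d$, leaving at most $(1+\sqrt d)N$ candidate hyperplanes. For aperiodic spacings, suppose that the lines keep their order, that each is computable in constant time, and that each value $n+\alpha_i$ is displaced by at most a constant $s_0$. Then $|\tau_i|\le\frac12+s_0$, and there are again $O(N)$ candidates.

For the Lorentz gas, Theorems 2 and 3 show that the limits of long flights and high rank do not commute. At every fixed symmetry the flight length has infinite variance, as in a periodic gas. As the rank grows, its distribution converges to that of a Poisson gas. We have not determined the optimal rate of convergence, or the crossover between the two regimes proposed in [6]. It also remains open whether lattices of equal finite rank have exactly the same distribution.

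## References

1. D. Shechtman, I. Blech, D. Gratias and J. W. Cahn, *Phys. Rev. Lett.* **53** (1984) 1951.
2. N. G. de Bruijn, *Indag. Math.* **43** (1981) 39; Dualization of multigrids, *J. Phys. Colloques* **47** (1986) C3.
3. J. E. S. Socolar, P. J. Steinhardt and D. Levine, *Phys. Rev. B* **32** (1985) 5547.
4. F. Gähler and J. Rhyner, *J. Phys. A* **19** (1986) 267.
5. G. G. Naumis and J. L. Aragón, *Z. Kristallogr.* **218** (2003) 397.
6. A. R. Mendoza Sosa and A. S. Kraemer, Efficient algorithm for simulating particles in true quasiperiodic environments, arXiv:2111.08128.
7. A. R. Mendoza Sosa, A. S. Kraemer, M. Schmiedeberg and E. C. Oğuz, The scales of disorder in perfect quasicrystals, arXiv:2607.09274.
8. B. Wennberg, Free path lengths in quasi crystals, *J. Stat. Phys.* **147** (2012) 981.
9. J. Marklof and A. Strömbergsson, Free path lengths in quasicrystals, *Commun. Math. Phys.* **330** (2014) 723; arXiv:1304.2044.
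10. G. Hammarhjelm, A. Strömbergsson and S. Yu, Asymptotic estimates of large gaps between directions in certain planar quasicrystals, arXiv:2409.19514.
11. C. A. Rogers, The number of lattice points in a set, *Proc. London Math. Soc.* **6** (1956) 305; B. Klartag, Poisson approximation of random lattices, arXiv:2605.10479.
12. N. Gargava, V. Serban and M. Viazovska, Moments of the number of points in a bounded set for number field lattices, arXiv:2308.15275.
13. G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995, Lecture 7.
14. E. Zemel, An $O(n)$ algorithm for the linear multiple choice knapsack problem and related problems, *Inform. Process. Lett.* **18** (1984) 123. For two variables, see also H. Imai, K. Kato and P. Yamamoto, *Algorithmica* **4** (1989) 77.
15. R. Jacob and G. S. Brodal, Dynamic planar convex hull, arXiv:1902.11169.
16. H. Edelsbrunner and E. Welzl, Constructing belts in two-dimensional arrangements with applications, *SIAM J. Comput.* **15** (1986) 271.
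17. A. Hof, Uniform distribution and the projection method, in *Quasicrystals and Discrete Geometry*, Amer. Math. Soc., 1998.
18. R. Rühr, Y. Smilansky and B. Weiss, Classification and statistics of cut-and-project sets, *J. Eur. Math. Soc.* **26** (2024).
19. F. Adiceam, Y. Solomon and B. Weiss, Cut-and-project quasicrystals, lattices and dense forests, *J. London Math. Soc.* **105** (2022) 1167.
20. J. Bourgain, F. Golse and B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, *Commun. Math. Phys.* **190** (1998) 491.
21. S. H. Schanuel, Heights in number fields, *Bull. Soc. Math. France* **107** (1979) 433.
22. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
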